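\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\Tc}{T_{\mathrm{cris}}}
\newcommand{\dR}{\mathrm{dR}}
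\newcommand{\BS}{\mathrm{BS}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Eisenstein congruences and special values of $L$-functions]
{Eisenstein congruences for Hilbert modular forms of weight $2$, and a short proof of Hirano's theorem on special values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Hirano's theorem that an Eisenstein congruence for a Hilbert cusp form of parallel weight $2$ is inherited by the twisted critical values of its $L$-function. The proof does not use the Iwasawa main conjecture. It also shows that the hypotheses on $\mu$-invariants, on torsion in cohomology, and on Hecke eigenvalues at the level can be omitted.
\end{abstract}

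\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Introduction}\label{intro}

V.~Vatsal \cite{Vat} showed that congruent cusp forms and Eisenstein series of weight $2$ have congruent $L$-values, and Y.~Hirano \cite{Hir} extended this to totally real fields. This paper gives a simpler proof of Hirano's theorem.

We work in the setting of \cite{Hir}. The field $F$ is totally real, of degree $n$, discriminant $\Delta_F$ and narrow class number $1$. The level $\fn$ is prime to $6\Delta_F$, and the prime $p\ge n+2$ is prime to $6\fn\Delta_F$. We keep the standing convention of \cite[\S1.7]{Hir} that $\Gamma_1(\fn)$ is torsion-free modulo its center. Fix $\overline{\Q}\hookrightarrow\overline{\Q}_p\hookrightarrow\C$ and a finite extension $K$ of $\Q_p$, with ring of integers $\cO$ and uniformizer $\varpi$.

Let $\varphi\ne\mathbf 1$ and $\psi$ be $\cO$-valued narrow ray class characters whose conductors satisfy $\fm_{\varphi\psi}=\fm_\varphi\fm_\psi=\fn$. We suppose that both are totally even or both are totally odd, and we put $\epsilon=\sgn\circ N_{F/\Q}$ or $\epsilon=\mathbf 1$ accordingly. Let $\bE=\bE_2(\varphi,\psi)$ be the associated Eisenstein series. Call a narrow ray class character $\eta$ \emph{admissible} if $\fn\mid\fm_\eta$ and the sign of $\eta$ is $\epsilon$. Write $\cO(\eta)$ for the ring of integers of the field generated over $K$ by its values, and put
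\[
\cL(\bh,\eta)=\tau(\eta^{-1})\frac{D(1,\bh,\eta)}{(2\pi i)^n},
\qquad
\Omega_{\bE}=\sqrt{\Delta_F}\,\tau(\varphi).
\]
Here $\tau$ is the Gauss sum and $D(s,\bh,\eta)$ is the twisted Dirichlet series of a modular form $\bh$. The number $\Omega_\bE$ is a $p$-adic unit, since $\tau(\varphi)\tau(\varphi^{-1})=\pm N(\fm_\varphi)$.

\begin{thm}\label{main}
Let $\bff\in S_2(\fn,\cO)$ be a normalized Hecke eigenform with character $\varphi\psi$, and let $\Omega_\bff^\epsilon$ be its canonical period \textup{(\S\ref{periods})}. Suppose that, for some $r\ge1$, we have $C(\fm,\bff)\equiv C(\fm,\bE)\pmod{\varpi^r}$ for all non-zero integral ideals $\fm$. Then there is $u\in\cO^\times$ such that, for every admissible $\eta$, the numbers $\cL(\bff,\eta)/\Omega_\bff^\epsilon$ and $\cL(\bE,\eta)/\Omega_\bE$ lie in $\cO(\eta)$ and
\[
\frac{\cL(\bff,\eta)}{\Omega_\bff^\epsilon}\equiv u\,\frac{\cL(\bE,\eta)}{\Omega_\bE}\pmod{\varpi^r\cO(\eta)}.
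\]
If $\Omega_\bE\in K$, the same holds with $\Omega_\bE$ replaced by $1$.
\end{thm}

Hirano's theorem \cite[Theorem 0.1 $=$ Theorem 6.1]{Hir} is the last assertion for $r=1$, under three further kinds of hypotheses: the vanishing of two Iwasawa $\mu$-invariants, the torsion-freeness of three cohomology groups, and $C(\fq,\bE)\not\equiv N(\fq)\pmod\varpi$ for some $\fq\mid\fn$. We need none of these. In particular we allow $\psi=\mathbf 1$, which the last of them excludes.

\begin{rem}
The statement in \cite{Hir} has no factor $\Omega_\bE$ and asserts that $\cL(\bE,\eta)\in\cO(\eta)$ for all admissible $\eta$. By Lemma \ref{twist}, this assertion itself forces $\Omega_\bE\in K$. So $K$ must be understood there to contain $\Omega_\bE$, and the proviso in the last sentence of Theorem \ref{main} loses nothing. A unit period for the Eisenstein series also occurs in the work of J.~Heumann and Vatsal \cite{HV} over $\Q$.
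\end{rem}

The argument has three steps.

\textbf{Step 1.} To control the boundary with one Hecke operator.

We construct an operator $\Theta$ which is congruent to $1$ on the classes of $\bff$ and $\bE$. On the homology of the Borel--Serre boundary in degrees $\le n$, it has this eigenvalue only on the tori around the cusps (Proposition \ref{boundary}). This is an integral form of the Manin--Drinfeld argument. It borrows Lieberman's trick of separating the homology groups of a torus by multiplication by an integer.

\textbf{Step 2.} To write the $L$-values as periods over closed integral cycles.

We start from the modular symbols of T.~Oda \cite{Oda} and H.~Hida \cite{Hida}, taken as in \cite[\S2]{Hir} relative to cusps at which $\bE$ vanishes. Step 1 turns them into closed cycles (Proposition \ref{cycle}).

\textbf{Step 3.} To transfer two properties of $\bE$ from de Rham to Betti cohomology.

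The form $\bE$ generates a Fontaine--Laffaille module of rank one. Hence a morphism kills $\bE$ exactly when its Betti realization kills a generator $\delta_\bE$ of the integral Eisenstein line (Lemma \ref{transfer}). We apply this to two quotient maps. The first shows that $\bE$ and $\delta_\bE$ are cuspidal modulo the same powers of $\varpi$, so that the class of $\bE$ is a unit multiple of $\delta_\bE$. The second gives the congruence with the class of $\bff$.

The deep input is the comparison theorem of G.~Faltings \cite{Fa}. Its use for this problem, through the last step of the Hodge filtration, is taken from \cite[\S7]{Hir}; for earlier applications to Eisenstein congruences over $\Q$, see \cite{FJ} and \cite{Du}. The main new points are Step 1 and the first application in Step 3. They replace the group cocycles, the formulas for constant terms, the duality theorem, the congruence module and the Iwasawa main conjecture, by which \cite{Hir} obtains the integrality and the non-vanishing modulo $\varpi$ of the Eisenstein class. (Over $\Q$ these two properties go back to G.~Stevens \cite{Ste}.) No result of \cite{Hir} is used below.

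The standard facts on Hilbert modular forms that we quote are collected in \S\ref{HMF}. Steps 1 and 2 occupy \S\ref{sec:boundary} and \S\ref{sec:Mellin}. In \S\ref{sec:rational} we find the sign and the field of definition of the Eisenstein class. In \S\ref{sec:L} we reduce Theorem \ref{main} to a statement on cohomology classes, which is proved in \S\ref{sec:classes}.

\subsection{Notation}

We write $\fo$ for the ring of integers of $F$, $\fd$ for the different, $N$ for the norm, and $\fo_+^\times$ for the group of totally positive units. Put $F_\R=F\otimes\R$, let $F_{\R,+}$ be its totally positive cone, and let $e_F(z)=\exp(2\pi i\operatorname{Tr}z)$. Since the narrow class number is $1$, every non-zero ideal has a totally positive generator, and $W=\fo^\times/\fo_+^\times$ is the full group of signs $\{\pm1\}^n$. We view $\epsilon$ as a character of $W$.

A narrow ray class character $\eta$ is always taken to be primitive and is extended by zero. Its sign $\eta_\infty$ is the character of $\{\pm1\}^n$ for which $\eta_0(a)=\eta(a\fo)\eta_\infty(a)$ is a character of $(\fo/\fm_\eta)^\times$. If $m$ and $d$ are totally positive generators of $\fm_\eta$ and $\fd$, then $\tau(\eta)=\sum_{a \bmod m}\eta_0(a)e_F(a/md)$.

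The letters $\bff$, $\bE$, $r$ keep the meaning they have in Theorem \ref{main}.

\section{Hilbert modular varieties and Hilbert modular forms}\label{HMF}

\subsection{Analytic Hilbert modular forms}

The group $\GL_2(F)$ acts on $\mathfrak H^n=F_\R+iF_{\R,+}$, antiholomorphically at the places where the determinant is negative. Put
\[
\Gamma=\Gamma_1(\fn)=\left\{\gamma\in\GL_2(\fo)\ \middle|\ \det\gamma\in\fo_+^\times,\ \gamma\equiv\sm{*}{*}{0}{1}\bmod\fn\right\},
\qquad Y=\Gamma\backslash\mathfrak H^n.
\]
A holomorphic modular form of parallel weight $2$ and level $\fn$ has an expansion
\[
\bh(z)=a_0(\bh)+\sum_{0\ll\xi\in\fd^{-1}}C(\xi\fd,\bh)e_F(\xi z)
\]
and defines a closed form $\omega_\bh=\bh(z)\,dz_1\wedge\dots\wedge dz_n$ on $Y$. (The form used in \cite{Hir} is $\Delta_F^{-1}\omega_\bh$; the factor is a unit of $\cO$.) We write $M_2(\fn,A)\supset S_2(\fn,A)$ for the modular and cusp forms with coefficients in $A\subset\C$. The function $D(s,\bh,\eta)$ is the analytic continuation of $\sum_\fm C(\fm,\bh)\eta(\fm)N(\fm)^{-s}$.

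By \cite[Proposition 3.4]{Shi} and \cite[Proposition 2.1]{DDP}, $\bE$ is a non-cuspidal eigenform of level $\fn$ and character $\varphi\psi$ with
\[
\sum_\fm C(\fm,\bE)N(\fm)^{-s}=L(s,\varphi)L(s-1,\psi),
\]
and $a_0(\bE)=0$ because $\fm_\varphi\neq\fo$. Therefore
\begin{equation}\label{f=E}
\bE-\bff\in\varpi^rM_2(\fn,\cO).
\end{equation}
Since $\Gamma_0(\fn)$ acts on $\bE$ by a character, $\bE$ vanishes on the set $C_\infty$ of cusps of the form $a/m$ with $a\in\fo$ and $m\in\fn$ coprime.

\subsection{Borel--Serre compactification}\label{BS}

The compactification $Y^\BS$ is a compact manifold with boundary, homotopy equivalent to $Y$. It has one boundary component $\partial_c$ for each cusp $c$. Write $c=\alpha(\infty)$ with $\alpha\in\SL_2(\fo)$. The upper triangular elements of $\alpha^{-1}\Gamma\alpha$ induce a group $P$ of affine maps $z\mapsto vz+b$ with $v\in\fo_+^\times$ and $b\in\fo$, and
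\[
\partial_c\simeq P\backslash\bigl(F_\R\times (F_{\R,+}/\R_{>0})\bigr)
\]
is a classifying space for $P$. The translations in $P$ form a lattice $U$ with $\fn\subset U\subset\fo$, and $V=P/U$ has finite index in $\fo_+^\times$. Let $t_c$ be the class of the torus $F_\R/U$ in $H_n(\partial_c,\Z)$ or in $H_n(Y,\Z)$. Then
\begin{equation}\label{torus}
\langle[\omega_\bh],t_c\rangle=\pm\sqrt{\Delta_F}\,[\fo:U]\,a_0(\bh|\alpha).
\end{equation}
If this constant term is zero, then $\omega_\bh$ decays exponentially at $c$, and it extends smoothly by zero to $\partial_c$.

\subsection{Hecke operators}

The class of a unit $v$ in $W$ acts on $Y$ by $x+iy\mapsto vx+i|v|y$. This action preserves $C_\infty$. We put
\[
e_\epsilon=2^{-n}\sum_{w\in W}\epsilon(w)w,\qquad \omega_\bh^\epsilon=e_\epsilon\,\omega_\bh .
\]
For a prime element $\lambda\in\fo$ prime to $\fn$, with arbitrary signs, let
\[
\Sigma_\lambda=\Gamma\sm100\lambda\Gamma=\left\{\beta\in \mathrm{M}_2(\fo)\ \middle|\ \det\beta\in\lambda\fo_+^\times,\ \beta\equiv\sm{*}{*}{0}{\lambda}\bmod\fn\right\}.
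\]
The correspondence $T_\lambda\colon z\mapsto\sum_{\beta\in\Gamma\backslash\Sigma_\lambda}\beta z$ extends to $Y^\BS$. It acts on singular chains, and by transposition on cochains and differential forms. It is the product of the usual operator $T(\lambda\fo)$ with the element of $W$ given by the signs of $\lambda$, and it commutes with $W$. Hence
\begin{equation}\label{eigen}
T_\lambda\omega_\bh^\epsilon=\epsilon(\lambda)\,C(\lambda\fo,\bh)\,\omega_\bh^\epsilon\qquad(\bh=\bff,\bE).
\end{equation}

\subsection{Eichler--Shimura--Harder isomorphism}

For a Hecke module $H$ and $\bh=\bff$ or $\bE$, let $H[\bh]$ be the submodule on which the operators $T(\fl)$ and $S(\fl)$, $\fl\nmid p\fn$, act as they do on $\bh$.

\begin{thm}[{\cite{Ha}, \cite[Chapter III]{Fre}}]\label{ESH}
The Hecke module $H^n(Y,\C)$ is the direct sum of the following:
a copy of $M_2(\fn,\C)$, embedded by $\bh\mapsto[\omega_\bh]$;
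for each $w\ne1$ in $W$, a copy of $S_2(\fn,\C)$, embedded by $\bh\mapsto w[\omega_\bh]$;
and a space of classes of invariant forms, on which $T(\fl)=1+N(\fl)$.
\end{thm}

The character of $\bff$ and $\bE$ has conductor $\fn$, so both are newforms. By strong multiplicity one, each spans its eigenspace in $M_2(\fn,\C)$; see \cite{Mi} and \cite{AL}, and recall that a cuspidal system of eigenvalues is never Eisenstein. Neither system occurs on the invariant forms, because $\bff$ is cuspidal and $\varphi\neq\mathbf 1$. We obtain two lines
\begin{equation}\label{lines}
H^n(Y,\C)[\bE]=\C[\omega_\bE],\qquad e_\epsilon H^n(Y,\C)[\bff]=\C[\omega_\bff^\epsilon].
\end{equation}
Let $\tH\subset H^n(Y,\C)$ be $H^n(Y,\cO)$ modulo torsion. All the eigenvalues lie in $\cO$ and $p$ is odd, so we may choose generators
\[
\tH[\bE]=\cO\delta_\bE,\qquad e_\epsilon\tH[\bff]=\cO\delta_\bff .
\]
These generators do not lie in $\varpi\tH$.

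\subsection{Geometric Hilbert modular forms}

By \cite{Ra}, \cite[Th\'eor\`eme 7.2]{Dim1} and \cite[\S1.6]{Dim2}, there is a toroidal compactification $X$, smooth and proper over $\Z_p$, whose boundary $Z$ is a relative simple normal crossing divisor, with $(X-Z)(\C)=Y$. We use the $q$-expansion principle in the following form.

\begin{prop}\label{qexp}
\textup{(1)} The map $\bh\mapsto(2\pi i)^n\Delta_F^{-1/2}\omega_\bh$ identifies $M_2(\fn,\cO)$ with $H^0(X_\cO,\Omega^n(\log Z))$.

\textup{(2)} For $\bh\in M_2(\fn,\cO)$, the periods $\langle[\omega_\bh],t_c\rangle$ lie in $\overline{\Z}_p$. They are all divisible by $\varpi^k$ if and only if $\bh \bmod\varpi^k$ belongs to $H^0(X_{\cO/\varpi^k},\Omega^n)$.
\end{prop}

\begin{proof}
Over $\overline{\Z}_p$, the completion of $X$ along the part of $Z$ above $c$ is covered by toric charts in which $Z=\{q_1\cdots q_n=0\}$. There a logarithmic $n$-form is written
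\[
\Bigl(b_c+\sum_{\xi\gg0}b_{c,\xi}\,q^\xi\Bigr)\,d\log q_1\wedge\dots\wedge d\log q_n .
\]
At $c=\infty$ the last factor is $\pm(2\pi i)^n\Delta_F^{-1/2}dz_1\wedge\dots\wedge dz_n$, so (1) is the usual $q$-expansion principle \cite[\S1.7]{Dim2}. Each $q^\xi$ with $\xi\gg0$ is divisible by $q_1\cdots q_n$. Hence the form has no pole modulo $\varpi^k$ exactly when $\varpi^k$ divides every $b_c$. Over $\C$, the class $t_c$ is represented by a torus on which all $|q_j|$ are constant. Cauchy's formula gives $b_c=\pm\Delta_F^{-1/2}\langle[\omega_\bh],t_c\rangle$, and (2) follows.
\end{proof}

\section{Homology at the boundary}\label{sec:boundary}

In this section we construct the operator $\Theta$ and compute it on the boundary of $Y^\BS$.

\subsection{An auxiliary Hecke operator}

Let $g\in\Z$ be a primitive root modulo $p$. By Dirichlet's theorem for narrow ray classes, there are prime elements $\lambda_+,\lambda_-\in\fo$ with
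\[
\lambda_\pm\equiv1\pmod\fn,\qquad\lambda_\pm\equiv g\pmod{p\fo},\qquad\sgn N(\lambda_\pm)=\pm1.
\]
We define
\[
\Theta=\tfrac12\,(T_{\lambda_+}-T_{\lambda_-}).
\]
For either parity of $\varphi$ and $\psi$, the definition of $\epsilon$ gives
\[
\epsilon(\lambda_\pm)C(\lambda_\pm\fo,\bE)=\pm(1+|N(\lambda_\pm)|)\equiv\pm1+g^n\pmod p.
\]
So \eqref{f=E} and \eqref{eigen} show that
\begin{equation}\label{theta}
\Theta\,\omega_\bh^\epsilon=\theta_\bh\,\omega_\bh^\epsilon\quad\text{with}\quad\theta_\bh\in1+\varpi\cO\qquad(\bh=\bff,\bE).
\end{equation}

Let $H$ be an $\cO[\Theta]$-module which is finitely generated over $\cO$. We write $H^\circ$ for its localization at $(\varpi,\Theta-1)$. It is a direct summand of $H$, the operator $\Theta-1$ is invertible on the complementary summand, and $H\mapsto H^\circ$ is exact.

\subsection{Action on the boundary}

\begin{prop}\label{boundary}
The correspondences $T_{\lambda_\pm}$ preserve each $\partial_c$, and
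\[
H_{n-1}(\partial_c,\cO)^\circ=0,\qquad H_n(\partial_c,\cO)^\circ\subset\cO t_c.
\]
\end{prop}

\begin{proof}
We use the notation of \S\ref{BS} and let $\lambda=\lambda_\pm$. Modulo the elements of $\GL_2(\fo)$ of totally positive determinant, acting on the left, the integral matrices with determinant in $\lambda\fo_+^\times$ are represented by
\[
\sm\lambda001\quad\text{and}\quad\sm1b0\lambda\qquad(b\in\fn/\lambda\fn).
\]
These are congruent to the identity modulo $\fn$, so they also represent the cosets of $\alpha^{-1}\Gamma\alpha$ in $\alpha^{-1}\Sigma_\lambda\alpha$. They fix $\infty$, so $T_\lambda$ preserves $\partial_c$.

Conjugation by the first matrix sends $z\mapsto vz+b$ to $z\mapsto vz+\lambda b$. Since $(\lambda-1)b\in\fn\subset U$, this is an injective endomorphism of $P$. It is multiplication by $\lambda$ on $U$ and the identity on $V$. The cosets of its image are represented by the translations in $\fn/\lambda\fn\simeq U/\lambda U$. Thus the first matrix defines a covering $\partial_c\to\partial_c$ of degree $|N(\lambda)|$, whose fibre over $z$ consists of the points $\sm1b0\lambda z$. It follows that on homology
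\[
T_\lambda=A+A^!,\qquad AA^!=|N(\lambda)|,
\]
where $A$ is the push-forward and $A^!$ is the transfer of this covering.

Consider the Hochschild--Serre spectral sequence
\[
E^2_{l,j}=H_l\bigl(V,\textstyle\bigwedge^j(U\otimes\cO)\bigr)\ \Longrightarrow\ H_{l+j}(\partial_c,\cO).
\]
The map $A$ acts on it through $\bigwedge^j\lambda$ on the coefficients. We have $U\otimes\cO=\fo\otimes\cO$, and on this module $\lambda$ is invertible and congruent to the scalar $g$ modulo $p$. So $A$ is an automorphism of the spectral sequence, and it equals $g^j$ on $E^2_{l,j}/p$. Hence $T_\lambda=A+|N(\lambda)|A^{-1}$ also acts on the spectral sequence. Since $|N(\lambda_\pm)|\equiv\pm g^n\pmod p$, we find
\[
T_{\lambda_\pm}=g^j\pm g^{n-j},\qquad\Theta=g^{n-j}\qquad\text{on }E^2_{l,j}/p.
\]
For $0\le j<n$ we have $1\le n-j\le p-2$, so $g^{n-j}\not\equiv1\pmod p$ and $(E^2_{l,j})^\circ=0$. In total degree at most $n$, only $E^2_{0,n}$ remains, and its image in $H_n(\partial_c,\cO)$ is $\cO t_c$.
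\end{proof}

\begin{cor}\label{interior}
Let $R=\cO$ or $\cO/\varpi^k$. If $x\in H^n(Y,R)^\circ$ vanishes on every $t_c$, then $x$ lies in the image of $H^n_c(Y,R)$.
\end{cor}

\begin{proof}
By Proposition \ref{boundary} and the universal coefficient theorem,
\[
H^n(\partial_c,R)^\circ=\operatorname{Hom}_\cO(H_n(\partial_c,\cO)^\circ,R),
\]
and the restriction of $x$ to this group is zero. Now use the exact sequence of the pair $(Y^\BS,\partial Y^\BS)$.
\end{proof}

\section{Mellin transform}\label{sec:Mellin}

In this section we show that a single closed cycle computes the $L$-values of both $\bff$ and $\bE$.

\begin{prop}\label{cycle}
For every admissible $\eta$ there is $z_\eta\in H_n(Y,\cO(\eta))$ such that
\[
\langle[\omega_\bh^\epsilon],z_\eta\rangle=\cL(\bh,\eta)\qquad(\bh=\bff,\bE).
\]
\end{prop}

\begin{proof}
Put $\partial'=\bigcup_{c\in C_\infty}\partial_c$ and $Y'=Y\cup\partial'$. The forms $\omega_\bh$ and $\omega_\bh^\epsilon$ extend by zero to $\partial'$, so they can be integrated over classes in $H=H_n(Y',\partial';\cO(\eta))$.

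We first construct a relative class. Let $m\gg0$ generate $\fm_\eta$, and consider
\[
S=\bigl((\fo/m)^\times\times F_{\R,+}\bigr)/\fo_+^\times\longrightarrow Y,\qquad(a,y)\longmapsto a/m+iy,
\]
where the units act diagonally and $S$ is oriented by $dy=dy_1\wedge\dots\wedge dy_n$. By the unit theorem, $S$ becomes a compact manifold with boundary when we add the two ends $N(y)=0$ and $N(y)=\infty$. For $\alpha=\sm{a}{b}{m}{a'}\in\SL_2(\fo)$ we have
\[
\alpha^{-1}(a/m+iy)=-a'/m+i/(m^2y).
\]
Hence the map extends smoothly to the ends and sends them to the components of the boundary at $a/m$ and $\infty$. These cusps lie in $C_\infty$ because $m\in\fn$. Weighting the components of $S$ by the locally constant function $\eta_0(a)^{-1}$, we obtain a class $\sigma\in H$.

A unit $v$ acts on $S$ by $(a,y)\mapsto(va,|v|y)$. This preserves the orientation and is compatible with the action of $W$ on $Y$. Since $\eta_0(v)=\epsilon(v)$, we get $e_\epsilon\sigma=\sigma$, and so $\int_\sigma\omega_\bh^\epsilon=\int_\sigma\omega_\bh$.

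Next we compute this integral. The function
\[
J(s)=\int_S\eta_0(a)^{-1}\,\bh(a/m+iy)\,N(y)^{s-1}\,dy
\]
is entire, since the integrand decays exponentially at both ends. As $\eta_0$ is primitive,
\[
\sum_{a\in(\fo/m)^\times}\eta_0(a)^{-1}\bh(a/m+iy)=\tau(\eta^{-1})\sum_{0\ll\xi\in\fd^{-1}}\eta(\xi\fd)\,C(\xi\fd,\bh)\,e^{-2\pi\operatorname{Tr}(\xi y)}.
\]
For $\operatorname{Re}s\gg0$ we unfold the integral over $F_{\R,+}/\fo_+^\times$ and find
\[
J(s)=\tau(\eta^{-1})\,\Delta_F^s\,(2\pi)^{-ns}\,\Gamma(s)^n\,D(s,\bh,\eta).
\]
Therefore
\[
\int_\sigma\omega_\bh^\epsilon=i^nJ(1)=(-1)^n\Delta_F\,\cL(\bh,\eta).
\]

Finally we close up the cycle. By Proposition \ref{boundary}, $\Theta$ acts on the homology sequence of the pair $(Y',\partial')$. By \eqref{theta}, integration of $\omega_\bh^\epsilon$ kills $(\Theta-\theta_\bh)H$, which contains the summand complementary to $H^\circ$. So we may replace $\sigma$ by its component $\sigma^\circ\in H^\circ$ without changing either integral. Since $H_{n-1}(\partial',\cO(\eta))^\circ=0$, the class $\sigma^\circ$ lifts to $H_n(Y',\cO(\eta))=H_n(Y,\cO(\eta))$. Dividing a lift by the unit $(-1)^n\Delta_F$ gives $z_\eta$.
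\end{proof}

\section{Rationality of the Eisenstein class}\label{sec:rational}

One non-zero $L$-value determines both the sign and the field of definition of $[\omega_\bE]$. The twist below is a variant of the one in \cite[Remark 5.1]{Hir}.

\begin{lem}\label{twist}
There is an $\cO$-valued admissible character $\eta$ with $\cL(\bE,\eta)\in\Omega_\bE K^\times$.
\end{lem}

\begin{proof}
The ideals $\fm_\varphi$ and $\fm_\psi$ are coprime, because $\fm_{\varphi\psi}=\fm_\varphi\fm_\psi$ divides their least common multiple. Since $\fn$ is odd, weak approximation gives $b\in F^\times$ such that the character $\nu$ of $F(\sqrt b)/F$ has sign $\epsilon$, is unramified at the primes dividing $\fn$, and satisfies $\nu(\fq)\ne\varphi(\fq)$ for all $\fq\mid\fm_\psi$. Then $\eta=\nu\varphi^{-1}\psi^{-1}$ is $\cO$-valued and admissible, and
\[
D(1,\bE,\eta)=L(1,\nu\psi^{-1})\,L(0,\nu\varphi^{-1})\prod_{\fq\mid\fm_\varphi}\Bigl(1-\frac{\nu\psi^{-1}(\fq)}{N(\fq)}\Bigr)\prod_{\fq\mid\fm_\psi}\bigl(1-\nu\varphi^{-1}(\fq)\bigr).
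\]
Both products lie in $K^\times$, and $\nu\psi^{-1}$ and $\nu\varphi^{-1}$ are totally odd. For a totally odd character $\rho$, the functional equation and the Siegel--Klingen theorem \cite[Chapter VII]{Neu} give
\[
0\neq L(1,\rho)=\pm\frac{(\pi i)^n\,\tau(\rho)}{\sqrt{\Delta_F}\,N(\fm_\rho)}\,L(0,\rho^{-1}),\qquad L(0,\rho^{\pm1})\in\Q(\rho)^\times.
\]
Hence $\cL(\bE,\eta)\in\sqrt{\Delta_F}\,\tau(\nu\varphi\psi)\,\tau(\nu\psi^{-1})K^\times$. The conductors of $\varphi$ and $\nu\psi$ are coprime, so $\tau(\nu\varphi\psi)\in\tau(\varphi)\tau(\nu\psi)K^\times$. It remains to note that $\tau(\nu\psi)\tau(\nu\psi^{-1})=\pm N(\fm_{\nu\psi})$.
\end{proof}

\begin{prop}\label{rational}
We have $[\omega_\bE]=[\omega_\bE^\epsilon]=a\,\Omega_\bE\,\delta_\bE$ for some $a\in K^\times$.
\end{prop}

\begin{proof}
For $\eta$ as in Lemma \ref{twist}, the cycle $z_\eta$ lies in $H_n(Y,\cO)$ and $\langle[\omega_\bE^\epsilon],z_\eta\rangle\in\Omega_\bE K^\times$. In particular $[\omega_\bE^\epsilon]\ne0$. By \eqref{lines} the idempotent $e_\epsilon$ preserves the line $\C[\omega_\bE]=\C\delta_\bE$, so it is the identity there. The assertion follows, since $\langle\delta_\bE,z_\eta\rangle\in\cO$.
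\end{proof}

By this proposition and \eqref{theta}, both $\delta_\bE$ and $\delta_\bff$ lie in $\tH^\circ$. They therefore lift to $H^n(Y,\cO)^\circ$.

\section{Congruences between $L$-values}\label{sec:L}

In this section we deduce the main theorem from Theorem \ref{classes}, whose proof is given in \S\ref{sec:classes}.

\subsection{Canonical periods}\label{periods}

We define $\Omega_\bff^\epsilon\in\C^\times$ by
\[
[\omega_\bff^\epsilon]=\Omega_\bff^\epsilon\,\delta_\bff .
\]
The form $\omega_\bff^\epsilon$ extends by zero to the whole boundary, so $\delta_\bff$ vanishes on every $t_c$. By Corollary \ref{interior}, $\delta_\bff$ comes from $H^n_c(Y,\cO)$. It is thus also a generator of the $(\bff,\epsilon)$-part of the integral parabolic cohomology modulo torsion. So $\Omega_\bff^\epsilon$ is the canonical period of \cite[\S6.1]{Hir}, which is defined up to $\cO^\times$.

\subsection{Congruences between special values}

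\begin{thm}\label{classes}
\textup{(1)} The number $a$ of Proposition \ref{rational} lies in $\cO^\times$.

\textup{(2)} There is $u_0\in\cO^\times$ such that $\delta_\bff\equiv u_0\delta_\bE\pmod{\varpi^r\tH}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cycle} and Proposition \ref{rational},
\[
\frac{\cL(\bff,\eta)}{\Omega_\bff^\epsilon}=\langle\delta_\bff,z_\eta\rangle,\qquad
\frac{\cL(\bE,\eta)}{\Omega_\bE}=a\,\langle\delta_\bE,z_\eta\rangle .
\]
Pairing with $z_\eta$ maps $\tH$ into $\cO(\eta)$. So Theorem \ref{classes} gives the integrality of both values and the congruence, with $u=u_0/a$. If $\Omega_\bE\in K$, then $\Omega_\bE\in\cO^\times$ and it can be absorbed into $u$.
\end{proof}

\section{Congruences between cohomology classes}\label{sec:classes}

It remains to prove Theorem \ref{classes}. Both parts will follow from Lemma \ref{transfer}.

\subsection{Comparison theorem for torsion cohomology}

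Let $\MF$ be the category of Fontaine--Laffaille modules over $\Z_p$ with coefficients in $\cO$ and weights in $[0,n]$. An object is a finitely generated $\cO$-module $M$ with a filtration $M=\Fil^0\supset\dots\supset\Fil^{n+1}=0$ and $\cO$-linear maps $\phi^j\colon\Fil^j\to M$, such that $\phi^j=p\phi^{j+1}$ on $\Fil^{j+1}$ and the images of the $\phi^j$ span $M$.

We recall the following from \cite{FL}. The category $\MF$ is abelian, its kernels and cokernels are those of the underlying modules, and its morphisms are strict for the filtrations. Since $n\le p-2$, there is a covariant $\cO$-linear functor $\Tc$ from $\MF$ to representations of $\operatorname{Gal}(\overline{\Q}_p/\Q_p)$ on finitely generated $\cO$-modules. It is exact and faithful, and it preserves ranks.

For $R=\cO$ or $\cO/\varpi^k$, put
\[
H_\dR(R)=\mathbb H^n(X_R,\Omega^\bullet(\log Z)),\qquad
H_{\dR,c}(R)=\mathbb H^n(X_R,\Omega^\bullet(\log Z)(-Z)).
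\]
We identify \'etale with Betti cohomology through $\overline{\Q}_p\hookrightarrow\C$. Faltings's theorem holds for any smooth proper $\Z_p$-scheme of relative dimension at most $p-2$ with a relative simple normal crossing divisor. For $(X,Z)$ and constant coefficients it reads as follows.

\begin{thm}[{\cite[Theorems 4.1, 4.1$^*$, 5.3 and \S VIII]{Fa}; cf.\ \cite[\S1]{FJ}}]\label{Faltings}
\leavevmode

\textup{(1)} The modules $H_\dR(R)$ and $H_{\dR,c}(R)$ are objects of $\MF$ for the Hodge filtration. Their submodules $\Fil^n$ are $H^0(X_R,\Omega^n(\log Z))$ and $H^0(X_R,\Omega^n)$, respectively.

\textup{(2)} There are isomorphisms $\Tc H_\dR(R)\simeq H^n(Y,R)$ and $\Tc H_{\dR,c}(R)\simeq H^n_c(Y,R)$. Reduction of coefficients and forgetting supports are morphisms in $\MF$, and they correspond to the same operations on Betti cohomology.

\textup{(3)} After inverting $p$, the Hecke correspondences act on $H_\dR(\cO)$ compatibly with the filtration, the Frobenius, and the isomorphism in \textup{(2)}.
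\end{thm}

\subsection{The Eisenstein line}

The torsion submodule $H_\dR(\cO)_{\mathrm{tors}}$ is the kernel of a power of $p$, hence a subobject in $\MF$. Let $\tM$ be the quotient by it. By Proposition \ref{qexp} (1), $\Fil^nH_\dR(\cO)=M_2(\fn,\cO)$, which is torsion-free. Thus
\begin{equation}\label{fil}
\Fil^n\bigl(H_\dR(\cO)_{\mathrm{tors}}\bigr)=0,\qquad\Fil^n\tM=M_2(\fn,\cO),\qquad\Tc\tM=\tH.
\end{equation}
For $\bh=\bff$ or $\bE$, the module $\tM[\bh]$ is the common kernel of finitely many elements of the Hecke algebra. By Theorem \ref{Faltings} (3), these become endomorphisms of $\tM$ in $\MF$ after multiplication by a power of $p$. Hence $\tM[\bh]$ is a subobject containing $\bh$, and $\Tc(\tM[\bh])=\tH[\bh]$.

\begin{lem}\label{transfer}
For every morphism $\pi\colon\tM\to Q$ in $\MF$,
\[
\pi(\bE)=0\iff\Tc(\pi)(\delta_\bE)=0.
\]
\end{lem}

\begin{proof}
The module $\tM[\bE]$ is free of rank one, because $\Tc(\tM[\bE])=\cO\delta_\bE$. Since $C(\fo,\bE)=1$, we have $\bE\notin\varpi\Fil^n\tM$. Multiplication by $\varpi$ is strict, so $\bE\notin\varpi\tM$. Therefore $\tM[\bE]=\cO\bE$. Now apply the faithfulness of $\Tc$ to the restriction of $\pi$ to $\tM[\bE]$.
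\end{proof}

\subsection{Proof of Theorem \ref{classes}}

(1) Let $I\subset\cO$ be the ideal generated by the numbers $\langle\delta_\bE,t_c\rangle$. It is non-zero by \eqref{torus}, since $\bE$ is not cuspidal. The periods $\langle[\omega_\bE],t_c\rangle/\Omega_\bE$ generate $aI$, and $aI\subset\cO$ by Proposition \ref{qexp} (2). It suffices to show that $aI=I$.

Let $k\ge1$ and $R=\cO/\varpi^k$. Reduction modulo $\varpi^k$ induces a morphism
\[
\pi\colon\tM\longrightarrow\operatorname{coker}\bigl(H_{\dR,c}(R)\oplus H_\dR(\cO)_{\mathrm{tors}}\to H_\dR(R)\bigr)
\]
in $\MF$. By Theorem \ref{Faltings} (2) and exactness, $\Tc(\pi)$ is the natural map
\[
\tH\longrightarrow\operatorname{coker}\bigl(H^n_c(Y,R)\oplus H^n(Y,\cO)_{\mathrm{tors}}\to H^n(Y,R)\bigr).
\]

On the de Rham side, $\bE\bmod\varpi^k$ lies in $\Fil^n$. By strictness and \eqref{fil}, $\pi(\bE)=0$ if and only if $\bE\bmod\varpi^k$ comes from $\Fil^nH_{\dR,c}(R)=H^0(X_R,\Omega^n)$. By Proposition \ref{qexp} (2), this means that $aI\subset\varpi^k\cO$.

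On the Betti side, compactly supported classes and torsion classes of $H^n(Y,\cO)$ vanish on every $t_c$. So $\Tc(\pi)(\delta_\bE)=0$ implies $I\subset\varpi^k\cO$. Conversely, suppose that $I\subset\varpi^k\cO$, and lift $\delta_\bE$ to $H^n(Y,\cO)^\circ$. By Corollary \ref{interior}, the reduction of this lift comes from $H^n_c(Y,R)$. Hence $\Tc(\pi)(\delta_\bE)=0$.

Lemma \ref{transfer} now shows that $aI\subset\varpi^k\cO$ if and only if $I\subset\varpi^k\cO$. As $k$ is arbitrary, $aI=I$.

(2) By \eqref{f=E}, the quotient map $\tM\to\tM/(\tM[\bff]+\varpi^r\tM)$ kills $\bE$. Lemma \ref{transfer} gives
\[
\delta_\bE\in\tH[\bff]+\varpi^r\tH .
\]
We apply $e_\epsilon$, which fixes $\delta_\bE$ by Proposition \ref{rational}, and obtain $\delta_\bE\equiv b\,\delta_\bff\pmod{\varpi^r\tH}$ with $b\in\cO$. Since $\delta_\bE\notin\varpi\tH$, the element $b$ is a unit, and we take $u_0=b^{-1}$. \qed

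\end{document}
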